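# The Scaled Gaussian Stochastic Process without Discretization and with an Arbitrary Scaling Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaled Gaussian stochastic process (S-GaSP) of Gu and Wang is a prior for the discrepancy of an imperfect computer model. Its known likelihood and predictive distribution are computable under two restrictions: the $L_2$ norm in its definition is discretized, and the scaling function is exponential. We remove both. We derive the marginal and predictive distributions for every non-increasing scaling function, and prove that the distribution of one noisy observation determines that function. Consequently, the field data are normal only under exponential scaling, and are a mixture of centered normals only under completely monotone scaling. For product Matérn and power exponential correlations, the undiscretized log-likelihood of $n$ observations in $p_x$ dimensions can be computed to accuracy $\varepsilon$ in $O(n^3)+p_xn^2\,\mathrm{polylog}(np_x/\varepsilon)$ operations under exponential scaling. We also bound the cost for arbitrary scaling functions. In contrast, the default discretization is asymptotically singular to the S-GaSP, for every design, once $p_x$ exceeds a multiple of $\log n$.

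## 1. Introduction

A computer model $f^M(\mathbf x,\boldsymbol\theta)$ seldom reproduces the system it simulates, whatever the value of the calibration parameter $\boldsymbol\theta$. Following [11], field data are therefore described by
$$
y^F(\mathbf x)=f^M(\mathbf x,\boldsymbol\theta)+\mu^\delta(\mathbf x)+\delta(\mathbf x)+\epsilon,\qquad \epsilon\sim N(0,\sigma_0^2),
$$
where $\mu^\delta$ is a mean term and $\delta$ is a discrepancy function. When $\delta$ is a Gaussian stochastic process (GaSP), the calibrated model can lie far from the best $L_2$ fit, which is the target in [19].

### 1.1. S-GaSP calibration

Gu and Wang [7] reweight the GaSP by a non-increasing *scaling function* of $\int\delta(\mathbf x)^2d\mathbf x$. Their main theorems give the marginal and predictive distributions of the field data when the scaling function is exponential and the integral is replaced by a sum over $N_C$ constraint points. Both distributions are then normal, and the cost is $O(n^3)$ if the constraint points are the $n$ observed inputs. Without discretization, their covariance involves an infinite eigenfunction series. For other scaling functions they suggest Monte Carlo integration. They also note the difficulty of placing constraint points in high dimensions.

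### 1.2. Later work

Gu, Xie and Wang [8] give a simpler series for the covariance and prove convergence rates for prediction and calibration. As the series is not explicit, they compute with the discretized process, and they leave other scaling functions aside. The software in [6] and the recent application in [21] also use the discretized process. We know of no earlier method that evaluates the S-GaSP likelihood itself to a prescribed accuracy at comparable cost.

### 1.3. Our contribution

- We obtain the marginal and predictive distributions for every scaling function, with or without discretization (Theorems 2.2 and 2.3).
- We prove a converse to the main theorem of [7]: no scaling function other than the exponential gives normal field data, even at a single input (Theorem 2.4).
- We reduce the undiscretized covariance to univariate problems (Theorem 3.1). Under exponential scaling, its likelihood then has the same leading cost as the discretized one, for every correlation function considered in [7] (Theorem 3.3). Theorem 3.4 treats all other scaling functions.
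- We show that constraint points cannot achieve comparable accuracy (Proposition 2.5).

Several tools are borrowed. Contour inversion for Gaussian quadratic forms appears in [10, 15, 16]. The density argument behind Theorem 2.4 adapts work on generators of convolution algebras [13, 14], and uses the univalence of Stieltjes transforms [18]. Theorem 3.1 is a multiplicative analogue of the exponential sums used for Kronecker sums [5]. The algorithm uses Balakrishnan's formula [2], exponential sums as in [3], and recursive merging as in [12].

Section 2 contains the distribution theory, Section 3 the computational results, and Section 4 some remarks on their limits. All proofs are in Appendix A.

## 2. Marginal and predictive distributions

We fix notation in Section 2.1 and treat general scaling functions in Section 2.2. Section 2.3 identifies those that give normal distributions, and Section 2.4 examines discretization.

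### 2.1. The scaled process

Rescale the inputs so that $\mathcal X=[0,1]^{p_x}$. Let $\xi$ be a zero-mean GaSP with a continuous correlation function $c$. For a probability measure $Q$ on $\mathcal X$, put
$$W=\tfrac12\int\xi(\mathbf x)^2\,Q(d\mathbf x).$$
A *scaling function* is a non-increasing, right-continuous $f:(0,\infty)\to[0,\infty)$ with $0<\mathrm Ef(W)<\infty$. The S-GaSP is $\delta=\sigma_\delta\xi$, with the law of $\xi$ reweighted by $f(W)/\mathrm Ef(W)$. The symbols $\mathrm E$ and $\mathrm P$ always refer to the law before reweighting.

This is the model of [7]. Lebesgue measure $Q$ gives the undiscretized process, and the uniform measure on $N_C$ points gives the discretized one. The default scaling function is $f(w)=e^{-\lambda w}$.

Assume $\eta=\sigma_0^2/\sigma_\delta^2>0$, and let $\mathbf u\in\mathbb R^n$ have entries
$$u_i=\{y^F(\mathbf x_i)-f^M(\mathbf x_i,\boldsymbol\theta)-\mu^\delta(\mathbf x_i)\}/\sigma_\delta .$$
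We write $p_f$ for the density of $\mathbf u$ under the S-GaSP, so that the likelihood is $\sigma_\delta^{-n}p_f(\mathbf u)$.

Let $\rho_1\ge\rho_2\ge\cdots$ be the positive eigenvalues of $c$ on $L_2(Q)$. They sum to one. Extend the orthonormal eigenfunctions to $\mathcal X$ by $\phi_k(\mathbf x)=\rho_k^{-1}\int c(\mathbf x,\cdot)\phi_k\,dQ$. For $\lambda\in\mathbb C\setminus(-\infty,0)$ define
$$
c_\lambda(\mathbf x,\mathbf x')=c(\mathbf x,\mathbf x')-\sum_k\frac{\lambda\rho_k^2}{1+\lambda\rho_k}\phi_k(\mathbf x)\phi_k(\mathbf x'),\qquad D(\lambda)=\prod_k(1+\lambda\rho_k),\tag{2.1}
$$
$$
\boldsymbol\Sigma_\lambda=\big(c_\lambda(\mathbf x_i,\mathbf x_j)\big)_{i,j}+\eta\mathbf I_n,\qquad
\varphi_\lambda(\mathbf u)=\frac{\exp(-\mathbf u^T\boldsymbol\Sigma_\lambda^{-1}\mathbf u/2)}{\det(2\pi\boldsymbol\Sigma_\lambda)^{1/2}} .
$$
Roots and logarithms are continued from the positive axis. For discrete $Q$, (2.1) is the covariance $c(\mathbf x,\mathbf x')-\mathbf r^C(\mathbf x)^T(\mathbf R^C+N_C\mathbf I/\lambda)^{-1}\mathbf r^C(\mathbf x')$ of [7].

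The following lemma is essentially contained in [7, 8].

**Lemma 2.1 (Exponential scaling).** *The matrix $\boldsymbol\Sigma_\lambda$ is invertible. For $\lambda\ge0$ and $f(w)=e^{-\lambda w}$, the reweighted $\xi$ is a zero-mean GaSP with covariance $c_\lambda$, and $p_f=\varphi_\lambda$. Moreover,*
$$
\mathrm Ee^{-\lambda W}=D(\lambda)^{-1/2},\qquad \mathrm E[e^{-\lambda W}\mid\mathbf u]=D(\lambda)^{-1/2}\frac{\varphi_\lambda(\mathbf u)}{\varphi_0(\mathbf u)}.\tag{2.2}
$$
*Each of these two transforms has the form*
$$
\log M(\lambda)=-\frac12\sum_k\Big\{\log(1+\lambda s_k)+\frac{\lambda b_k^2}{1+\lambda s_k}\Big\},\tag{2.3}
$$
*where $s_k>0$ and $\frac12\sum_k(s_k+b_k^2)$ is the corresponding mean of $W$.*

### 2.2. Arbitrary scaling functions

Let $m_f$ be the measure on $(0,\infty]$ with $m_f((w,\infty])=f(w)$. For a function $g$ of $\lambda$, set
$$
\mathcal I_z[g]=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{g(\lambda)e^{\lambda z}}{\lambda D(\lambda)^{1/2}}\,d\lambda,\qquad \mathcal I_\infty[g]=g(0),\qquad \mathcal A_f[g]=\int\mathcal I_z[g]\,m_f(dz).
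$$
Write $F(z)=\mathrm P(W<z)$ and $F_{\mathbf u}(z)=\mathrm P(W<z\mid\mathbf u)$.

**Theorem 2.2 (Marginal distribution of the field data).** *For every $Q$ and every scaling function $f$,*
$$
p_f(\mathbf u)=\frac{\mathcal A_f[\varphi_\lambda(\mathbf u)]}{\mathcal A_f[1]}=\varphi_0(\mathbf u)\frac{\int F_{\mathbf u}\,dm_f}{\int F\,dm_f}.\tag{2.4}
$$
*All integrals converge absolutely in the order written.*

For example, under the hard constraint $W<z$ the measure $m_f$ is a point mass, and the likelihood is a ratio of two line integrals.

**Theorem 2.3 (Predictive distribution).** *For a new input $\mathbf x^*$, let $\mathbf r_\lambda=(c_\lambda(\mathbf x^*,\mathbf x_i))_{i\le n}$ and*
$$
\hat\mu_\lambda=\mathbf r_\lambda^T\boldsymbol\Sigma_\lambda^{-1}\mathbf u,\qquad v_\lambda=c_\lambda(\mathbf x^*,\mathbf x^*)+\eta-\mathbf r_\lambda^T\boldsymbol\Sigma_\lambda^{-1}\mathbf r_\lambda .
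$$
*The standardized observation $u^*$ at $\mathbf x^*$ has predictive density*
$$
p_f(u^*\mid\mathbf u)=\frac{\mathcal A_f\big[\varphi_\lambda(\mathbf u)\,(2\pi v_\lambda)^{-1/2}e^{-(u^*-\hat\mu_\lambda)^2/(2v_\lambda)}\big]}{\mathcal A_f[\varphi_\lambda(\mathbf u)]}.
$$

For exponential $f$ and discrete $Q$, these are the two theorems of [7].

### 2.3. Choice of the scaling function

The exponential was chosen in [7] for convenience. The next theorem shows that normality forces this choice.

**Theorem 2.4 (Characterization of the scaling function).** *Suppose $\int c(\mathbf x_i,\cdot)^2dQ>0$ for some $i$. With $c$, $Q$ and $\eta$ fixed, the following hold.*

*(a) The distribution of $u_i$ determines $f$ up to a constant factor.*

*(b) $\mathbf u$ is normal if and only if $f(w)\propto e^{-\lambda w}$ for some $\lambda\ge0$.*

*(c) $\mathbf u$ is a mixture of centered normal distributions if and only if $f$ is completely monotone. In that case $p_f=\int\varphi_\lambda\,\pi(d\lambda)$ for a probability measure $\pi$ on $[0,\infty)$.*

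*Statements (b) and (c) also hold with $u_i$ in place of $\mathbf u$.*

The hypothesis is automatic for Lebesgue measure and for the default constraint points. If it fails, $\mathbf u$ is independent of $W$ and every $f$ gives the GaSP likelihood.

By (c), placing a prior on $\lambda$ produces exactly the completely monotone scaling functions. Also, the posterior mean of $(\xi(\mathbf x_i))_{i\le n}$ equals $\mathbf u+\eta\nabla\log p_f(\mathbf u)$. By (b), it is linear in the data only under exponential scaling.

### 2.4. Comparison to the discretized S-GaSP

From here on, $c_\lambda$, $D$ and $\rho_k$ refer to Lebesgue measure unless another $Q$ is specified.

**Proposition 2.5 (Error of discretization).** *Let the scaling be exponential.*

*(a) If $\lambda\ge1$, every discretized covariance $c^a$ with $N_C$ constraint points, at any locations and with any weights, satisfies $\sup|c^a-c_\lambda|\ge\rho_{N_C+1}^2/2$.*

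*(b) Take the defaults of [7], namely $\lambda=n/2$ and constraint points equal to the observed inputs. If $\rho_1\le2/(9n)$, then for every design the total variation distance between the discretized and undiscretized laws of $\mathbf u$ is at least $1-C_\eta n^{-1/5}$. The constant depends only on $\eta$.*

A univariate Matérn correlation with roughness $\nu$ has eigenvalues of order $k^{-2\nu-1}$ [20]. For a fixed product of such correlations, (a) shows that accuracy $\varepsilon$ requires at least of order $\varepsilon^{-1/(4\nu+2)}$ constraint points.

For a product of identical non-constant factors, $\rho_1=\varrho^{p_x}$ with $\varrho<1$. Then (b) applies as soon as $p_x\ge\log(9n/2)/\log(1/\varrho)$.

## 3. Computation

As in [7], let the correlation have the product form $c(\mathbf x,\mathbf x')=\prod_{l=1}^{p_x}c_l(x_l,x_l')$. The covariance $c_\lambda$ is not a product. However, powers of the eigenvalues factor over the coordinates, and $c_\lambda$ can be built from them.

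### 3.1. Reduction to univariate problems

Let $(\rho_{lk},\phi_{lk})$ be the eigenpairs of $c_l$ on $[0,1]$, and put
$$
P_l(t;x,x')=\sum_k\rho_{lk}^{3/2+it}\phi_{lk}(x)\phi_{lk}(x'),\qquad P_l(t)=\sum_k\rho_{lk}^{3/2+it}.
$$

**Theorem 3.1 (Covariance of the undiscretized S-GaSP).** *For $|\arg\lambda|\le3\pi/4$,*
$$
c_\lambda(\mathbf x,\mathbf x')=c(\mathbf x,\mathbf x')-\frac12\int_{\mathbb R}\frac{\lambda^{1/2+it}}{\cosh\pi t}\prod_{l=1}^{p_x}P_l(t;x_l,x_l')\,dt,\tag{3.1}
$$
$$
\log D(\lambda)=\lambda-\frac12\int_{\mathbb R}\frac{\lambda^{3/2+it}}{(3/2+it)\cosh\pi t}\prod_{l=1}^{p_x}P_l(t)\,dt.\tag{3.2}
$$
*The trapezoidal rule with $O(\log^2\{(2+|\lambda|)/\varepsilon\})$ nodes evaluates both with error at most $\varepsilon\in(0,1/2]$, uniformly in $\mathbf x,\mathbf x'$. The implied constant is absolute. In particular, it does not depend on $p_x$ or on the $c_l$.*

### 3.2. Cost of the likelihood

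The functions $P_l$ can be evaluated without computing any eigenfunctions, under the following condition.

**Condition 3.2.** *Each factor is $c_l(x,x')=K_l(|x-x'|/\gamma_l)$. There are $\vartheta\in(0,\pi/2)$, $\alpha\in(0,1)$ and $A<\infty$ such that each $K_l$ is analytic on $\{d\ne0:|\arg d|\le\vartheta\}$ and satisfies there*
$$|K_l(d)-e^{-d}|\le A\min(|d|^\alpha,|d|^{-\alpha}).$$

The power exponential correlation $e^{-d^\nu}$, $0<\nu\le2$, satisfies the condition with $\vartheta=\pi/8$ and $\alpha=\min(\nu,1/2)$. So does the Matérn correlation with any $\nu>0$. Indeed, it equals $\mathrm E\exp\{-\nu d^2/(2Y)\}$ with $Y\sim\mathrm{Gamma}(\nu,1)$, and in the sector this gives $|K-1|\le C|d|^\alpha\,\mathrm EY^{-\alpha/2}$ and $|K|\le C|d|^{-2}$.

We count arithmetic operations, comparisons, exponentials, logarithms and evaluations of $K_l$ at unit cost. Implied constants depend only on $(\vartheta,\alpha,A)$, so the operation counts do not otherwise involve the range parameters $\gamma_l$. Throughout, $0<\varepsilon\le1/2$.

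**Theorem 3.3 (Cost under exponential scaling).** *Assume Condition 3.2, let $f(w)=e^{-\lambda w}$, and put $L=\log(n+p_x+\lambda+1/\eta+\|\mathbf u\|+1/\varepsilon)$. The undiscretized log-likelihood, and the predictive mean and variance at a new input, can be computed with error at most $\varepsilon$ in*
$$O(n^3+p_xn^2L^9)$$
*operations.*

The discretized likelihood costs $O(n^3+p_xn^2)$. Removing the discretization thus changes only the cost of filling the covariance matrix, and only by a polylogarithmic factor.

For a general $f$, the integrals in (2.4) may be exponentially small, so we need relative accuracy.

**Theorem 3.4 (Cost under arbitrary scaling).** *Assume Condition 3.2. Let $z_0\in(0,1]$, let*
$$H\ge1+\log\frac1{F(z_0/2)}+\frac{n+\|\mathbf u\|^2}{\eta},$$
*and put $L=\log(n+p_x+H+\eta+1/z_0+1/\varepsilon)$. After $O(n^3L^2+p_xn^2L^9)$ operations that do not depend on $f$, the following hold.*

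*(a) For any $z\ge z_0$, both $F(z)$ and $F_{\mathbf u}(z)$ can be computed with relative error $\varepsilon$ in $O(L^3)$ operations. Hence, if $f$ is a step function with $J\geq1$ jumps, all in $[z_0,\infty)$, then $O(JL^3)$ operations give $\log p_f(\mathbf u)$ with error $O(\varepsilon)$.*

*(b) Let $f$ be any scaling function. Suppose that replacing $f$ by $\min\{f,f(z_0)\}$ lowers $\mathrm Ef(W)$ and $\mathrm E[f(W)\mid\mathbf u]$ by at most the fraction $\varepsilon$. Then $O(HL/\varepsilon)$ evaluations of $f$ and $O(HL^4/\varepsilon)$ operations give $\log p_f(\mathbf u)$ with error $O(\varepsilon)$.*

By monotone convergence, the hypothesis of (b) holds for every $f$ once $z_0$ is small enough. For bounded $f$, it suffices that $f(z_0)\ge(1-\varepsilon)f(0+)$. The predictive density is a ratio of two marginal densities, so the theorem covers it as well.

## 4. Concluding remarks

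The S-GaSP likelihood can be derived and evaluated without constraint points and without exponential scaling, and exponential scaling is exactly what makes it normal.

The operation counts concern product correlations and exact arithmetic. We have not implemented the algorithms, and the exponent in $L^9$ is not optimized. For a scaling function available only through its values, our bound is polynomial in $1/\varepsilon$ rather than polylogarithmic. Finally, Proposition 2.5 shows that the two processes can be very different models, but it does not say which one calibrates better.

## Appendix A. Proofs

### A.1. Proofs of Lemma 2.1 and Theorems 2.2 and 2.3

By the Karhunen–Loève expansion, the variables $\zeta_k=\rho_k^{-1/2}\int\xi\phi_k\,dQ$ are independent standard normals, and
$$
W=\tfrac12\sum_k\rho_k\zeta_k^2,\qquad \xi(\mathbf x)=\sum_k\rho_k^{1/2}\phi_k(\mathbf x)\zeta_k+\xi_0(\mathbf x),
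$$
with $\xi_0$ Gaussian and independent of $(\zeta_k)$. In particular, $\sum_k\rho_k\phi_k(\mathbf x)^2\le1$, and $F(z)>0$ for all $z>0$.

The weight $e^{-\lambda W}$ has mean $D(\lambda)^{-1/2}$. It changes the variance of $\zeta_k$ to $(1+\lambda\rho_k)^{-1}$ and leaves $\xi_0$ unchanged. This gives the covariance $c_\lambda$. Bayes' rule gives
$$p_f(\mathbf u)=\varphi_0(\mathbf u)\,\mathrm E[f(W)\mid\mathbf u]/\mathrm Ef(W),\tag{A.1}$$
and (2.2) follows.

Given $\mathbf u$, the vector $(\rho_k^{1/2}\zeta_k)$ is Gaussian. Its law is equivalent to its prior law because the likelihood is positive, so its covariance operator is injective. Diagonalizing gives $2W=\sum_k(s_k^{1/2}\zeta_k'+b_k)^2$ with $s_k>0$, which yields (2.3).

The matrix $\boldsymbol\Sigma_\lambda-\eta\mathbf I$ is a sum of real positive semidefinite matrices with coefficients $1$ and $\rho_k/(1+\lambda\rho_k)$. Their arguments lie between $0$ and $-\psi$, where $\psi=\arg\lambda$. Hence
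$$\text{the Hermitian part of }e^{i\psi/2}\boldsymbol\Sigma_\lambda\text{ is at least }\eta\cos(\psi/2)\,\mathbf I.\tag{A.2}$$
This proves invertibility and completes Lemma 2.1.

The functions $F$ and $F_{\mathbf u}$ are continuous, with Laplace transforms $M(\lambda)/\lambda$ for the respective $M$. By (2.3), $|M(\lambda)|\le|1+\lambda s_1|^{-1/2}$ when $\operatorname{Re}\lambda\ge0$. Laplace inversion therefore converges absolutely, and gives
$$\mathcal I_z[1]=F(z),\qquad \mathcal I_z[\varphi_\lambda(\mathbf u)]=\varphi_0(\mathbf u)F_{\mathbf u}(z).$$
By Tonelli's theorem, $\mathrm Ef(W)=\int F\,dm_f$, and likewise given $\mathbf u$. So (A.1) proves Theorem 2.2.

Theorem 2.3 is the ratio of (2.4) for $n+1$ and for $n$ observations. The usual factorization of $\varphi_\lambda(\mathbf u,u^*)$ extends to complex $\lambda$ by analyticity. ∎

### A.2. Proof of Theorem 2.4

Put $a_k=\rho_k^{1/2}\phi_k(\mathbf x_i)$. The hypothesis says that some $a_k$ is nonzero. Define
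$$
V=\sum_ka_k\zeta_k,\qquad \kappa(w)=\sum_k\frac{a_k^2}{\rho_k}e^{-w/\rho_k},\qquad G(s)=\sum_k\frac{a_k^2}{1+s\rho_k}.
$$
Then $\kappa\in L_1(0,\infty)$ has Laplace transform $G$. Under every scaling function, $u_i$ is $V$ plus an independent $N(0,v_0)$ variable, where $v_0=\eta+1-G(0)$.

Lemma 2.1 gives $\mathrm E[V^{2j}e^{-sW}]=(2j-1)!!\,D(s)^{-1/2}G(s)^j$. By uniqueness of Laplace transforms, for $j\ge1$,
$$
\mathrm E[V^{2j}f(W)]=(2j-1)!!\int_0^\infty g_f(w)\,\kappa^{*j}(w)\,dw,\qquad g_f(w):=\mathrm Ef(w+W)\le\mathrm Ef(W).\tag{A.3}
$$

**Lemma A.1.** *The convolution powers $\kappa^{*j}$, $j\ge1$, span a dense subspace of $L_1(0,\infty)$.*

*Proof.* Write $G(s)=\sum_k\beta_k/(t_k+s)$, with $t_k=1/\rho_k\ge1$ and $\beta_k=a_k^2t_k$. Let $\mathbb H=\{\operatorname{Re}s\ge0\}\cup\{\infty\}$. For distinct finite $s,s'\in\mathbb H$,
$$\frac{G(s)-G(s')}{s'-s}=\sum_k\frac{\beta_k}{(t_k+s)(t_k+s')}.$$
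If $\operatorname{Im}s\cdot\operatorname{Im}s'\le0$, all nonzero terms have positive real part. Otherwise they have nonzero imaginary parts of one sign. In both cases the sum is nonzero. Also $\operatorname{Re}G(s)>0=G(\infty)$. Thus $G$ is continuous and injective on $\mathbb H$, and $G(\mathbb H)$ is a closed Jordan region.

Next, let $s=x+iy$ and consider $-G'(s)=\sum_k\beta_k(t_k+s)^{-2}$. If $|y|\le(1+x)/2$, all nonzero terms have positive real part, and one fixed term has real part at least $c(1+|s|)^{-2}$. Otherwise their imaginary parts have one sign, and that of a fixed term has modulus at least $c(1+|s|)^{-3}$. Therefore
$$
|G'(s)|\ge c(1+|s|)^{-3},\qquad\int_{\mathbb R}|G'(x+iy)|\,dy\le\pi\sum_k\frac{\beta_k}{t_k}\le\pi .
$$

Fix $j\ge3$. Let $e_j(w)=w^{j-1}e^{-w}/(j-1)!$, whose Laplace transform is $E_j(s)=(1+s)^{-j}$. The ratio $E_j'/G'$ is continuous on $\mathbb H$ and analytic in its interior. By Mergelyan's theorem on $G(\mathbb H)$, there are polynomials $q_N$ with $q_N(0)=0$ such that $q_N'(G)\to E_j'/G'$ uniformly. It follows that $(q_N(G)-E_j)'\to0$ in the Hardy space $H^1$ of the half-plane.

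This derivative is the Laplace transform of $-w\{q_N(\kappa)-e_j\}$, where the powers of $\kappa$ are convolutions. Hardy's inequality [9] states that $\int_0^\infty|\psi(w)|w^{-1}dw\le C\|\Phi\|_{H^1}$ whenever $\Phi\in H^1$ is the Laplace transform of $\psi$. Hence $q_N(\kappa)\to e_j$ in $L_1$.

Finally, suppose a bounded $g$ annihilates every $e_j$ with $j\ge3$. Then the Laplace transform of $w^2g(w)$ vanishes to infinite order at $1$, so $g=0$. ∎

*Proof of (a).* Let $f_1,f_2$ have $\mathrm Ef_1(W)=\mathrm Ef_2(W)=1$ and give the same law of $u_i$. They then give the same law of $V$. By (A.3), Lemma A.1 and right-continuity, $g_{f_1}=g_{f_2}$ on $(0,\infty)$.

Put $h=f_1-f_2$, which is right-continuous and bounded on every $[w_0,\infty)$ with $w_0>0$. We have $\mathrm Eh(w+W)=0$ for all $w>0$. The sum of $W$ and an independent copy has the law of $\sum_k\rho_kY_k$, with $Y_k$ independent standard exponentials. Thus the functions
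$$h_j(w)=\mathrm Eh\Big(w+\sum_{k>j}\rho_kY_k\Big)$$
are right-continuous and satisfy $h_0=0$. Since
$$h_{j-1}(w)=\rho_j^{-1}e^{w/\rho_j}\int_w^\infty h_j(v)e^{-v/\rho_j}\,dv,$$
induction gives $h_j=0$ for all $j$. Right-continuity of $h$ gives $h_j(w)\to h(w)$, so $h=0$.

*Proof of (b) and (c).* If $f$ is completely monotone, Bernstein's theorem writes it as a mixture of the functions $e^{-\lambda w}$, $\lambda\ge0$. Lemma 2.1 then shows that $p_f$ is a mixture of the $\varphi_\lambda$.

Conversely, let $\mathrm Ef(W)=1$, and suppose that $u_i$ has law $\int N(0,v)\,\pi_0(dv)$. After reweighting, $V$ has characteristic function $\int e^{-(v-v_0)t^2/2}\pi_0(dv)$. This tends to zero as $t\to\infty$, because $V$ has a density. So $v>v_0$ for $\pi_0$-almost every $v$.

By (A.3), $\int(v-v_0)^j\pi_0(dv)\le G(0)^j$ for all $j$, so $v-v_0\le G(0)$ almost surely. Since $G$ maps $[0,\infty)$ bijectively onto $(0,G(0)]$, we can write $v=v_0+G(\lambda)$. Let $\pi$ be the resulting law of $\lambda$, and put
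$$f^*(w)=\int D(\lambda)^{1/2}e^{-\lambda w}\,\pi(d\lambda).$$
This function is non-increasing and has $\mathrm Ef^*(W)=1$. As $F>0$, it is finite on $(0,\infty)$, and hence completely monotone. It gives the same law of $u_i$ as $f$, so $f=f^*$ by (a).

If $u_i$ is normal, it is centered by symmetry. Then $\pi$ is a point mass and $f$ is exponential. ∎

### A.3. Proof of Proposition 2.5

(a) On $L_2(\mathcal X)$, the kernel $c-c^a$ has rank at most $N_C$, while $c-c_\lambda$ has the non-increasing eigenvalues $\lambda\rho_k^2/(1+\lambda\rho_k)\ge\rho_k^2/2$. Their difference therefore has operator norm at least $\rho_{N_C+1}^2/2$. The supremum norm dominates the operator norm.

(b) Let $\mathbf R=(c(\mathbf x_i,\mathbf x_j))$ have eigenvalues $r_i$, and express $\mathbf u$ in its eigenbasis. The discretized law has independent coordinates with variances $v_i=\eta+2r_i/(2+r_i)$. The undiscretized covariance is at least $\mathbf R/(1+\lambda\rho_1)+\eta\mathbf I\succeq0.9\,\mathbf R+\eta\mathbf I$.

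Let $\mathcal J=\{i:r_i\ge1/2\}$. Since $\operatorname{tr}\mathbf R=n$, we have $\sum_{\mathcal J}r_i\ge n/2$. For $i\in\mathcal J$,
$$(0.9r_i+\eta)/v_i\ge1+ar_i,\qquad a=0.1/(2+\eta).$$
Consider the symmetric convex set $\{\sum_{\mathcal J}u_i^2/v_i\le|\mathcal J|+n^{3/5}\}$. By Chebyshev's inequality, the discretized law gives it probability at least $1-2n^{-1/5}$.

Enlarging the covariance of a centered normal cannot increase the probability of a symmetric convex set [1]. So its undiscretized probability is at most
$$
\mathrm P\Big(\sum_{\mathcal J}(1+ar_i)\zeta_i^2\le|\mathcal J|+n^{3/5}\Big)\le2n^{-1/5}+\mathrm P\Big(\sum_{\mathcal J}r_i\zeta_i^2\le y\Big),\qquad y=2n^{3/5}/a.
$$
By Markov's inequality for $\exp(-\sum_{\mathcal J} r_i\zeta_i^2/y)$, the last probability is at most $e\prod_{\mathcal J}(1+2r_i/y)^{-1/2}\le e\sqrt{y/n}$. This is $O(n^{-1/5})$. ∎

### A.4. Proof of Theorem 3.1

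We use the standard bound for the trapezoidal rule [17, Chapter 3].

**(T)** *Let $g$ be analytic on $|\operatorname{Im}y|\le a$, with $|g(y)|\le Be^{-b|\operatorname{Re}y|}$ there. For $L\ge1$, the trapezoidal rule with step of order $1/L$, truncated at $|y|=O(L)$, computes $\int_{\mathbb R}g$ with error at most $Be^{-L}$. It has $O(L^2)$ nodes, and the constants depend only on $a$ and $b$.*

The identity $\int_{\mathbb R}e^{ity}/\cosh(\pi t)\,dt=1/\cosh(y/2)$ gives, for $|\arg s|<\pi$,
$$
\frac s{1+s}=\frac12\int_{\mathbb R}\frac{s^{1/2+it}}{\cosh\pi t}\,dt,\qquad s-\log(1+s)=\frac12\int_{\mathbb R}\frac{s^{3/2+it}}{(3/2+it)\cosh\pi t}\,dt.
$$
The second formula is the integral of the first.

Put $s=\lambda\rho_k$ and sum over $k$, weighting the first formula by $\rho_k\phi_k(\mathbf x)\phi_k(\mathbf x')$. The sums converge absolutely, because $\sum_k\rho_k=1$ and $\sum_k\rho_k|\phi_k(\mathbf x)\phi_k(\mathbf x')|\le1$. The eigenpairs of $c$ are products of those of the $c_l$, so the sums factor. This gives (3.1) and (3.2).

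On $|\operatorname{Im}t|\le1/4$, every $P_l$ is analytic with modulus at most one. Both integrands are thus bounded by $C(1+|\lambda|)^2e^{-\pi|\operatorname{Re}t|/4}$, and (T) applies. ∎

### A.5. Proof of Theorem 3.3

**Lemma A.2.** *Assume Condition 3.2, and let $L\ge\log(2+p_x)$, $|\lambda|\le e^L$ and $|\arg\lambda|\le3\pi/4$. Each of $c_\lambda(\mathbf x,\mathbf x')$ and $\log D(\lambda)$ can be computed with error at most $e^{-L}$. This takes $O(p_xL^9)$ operations that do not depend on $\lambda$, followed by $O(L^2)$ operations.*

*Proof.* By Theorem 3.1, it suffices to compute each $P_l$ at $O(L^2)$ real nodes $|t|=O(L)$, with error $e^{-CL}$ for a large constant $C$. Fix $l$ and drop it from the notation. Let $T$ be the integral operator of $c_l$ on $L_2[0,1]$, and write $c_x=c_l(x,\cdot)$.

*Step 1: reduction to resolvents.* In both cases $P=\int\rho^{1/2+it}\omega(d\rho)$, for a signed measure $\omega$ on $(0,1]$ of total variation at most one. Put $B(\mu)=\int\mu\rho/(1+\mu\rho)\,\omega(d\rho)$. The beta integral gives
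$$
P=\frac{\cosh\pi t}{\pi}\int_{\mathbb R}B(e^y)\,e^{-(1/2+it)y}\,dy .
$$
We have $|B(\mu)|\le\min(1,|\mu|)$ for $\operatorname{Re}\mu\ge0$. Hence (T) applies on $|\operatorname{Im}y|\le\pi/2$, with a bound $e^{O(L)}$. It suffices to compute $B(\mu)$ at $O(L^2)$ positive points $\mu\le e^{O(L)}$, the same for all $t$, with error $e^{-C'L}$.

For $P(t;x,x')$ we have $B(\mu)=\mu\langle c_x,(1+\mu T)^{-1}c_{x'}\rangle$. For $P(t)$ we have $B=\ell'$, where
$$\ell(\mu)=\sum_k\{\mu\rho_k-\log(1+\mu\rho_k)\}=-\log\det{}_2(1+\mu T).$$
Since $0\le\ell''\le1$, a difference quotient reduces this case to computing $\ell$. Below, $\tau=e^{-C''L}$ with $C''$ sufficiently large.

*Step 2: exponential sums.* Let $g(d)=K(d)-e^{-d}$. Rotating the ray of integration continues its Laplace transform $\hat g$ analytically to $|\arg s|\le\pi/2+3\vartheta/4$. By Condition 3.2, it satisfies $|s\hat g(s)|\le C\min(|s|^\alpha,|s|^{-\alpha})$ there. We may therefore deform the inversion contour to two rays from the origin:
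$$
g(d)=\frac1\pi\operatorname{Im}\int_{\mathbb R}e^{sd}\,s\hat g(s)\,dy,\qquad s=e^{y+i(\pi+\vartheta)/2},\quad d\ge0 .
$$
On $|\operatorname{Im}y|\le\vartheta/4$ we have $|e^{sd}|\le1$, so (T) applies uniformly in $d\geq0$. After adding back $e^{-d}$ and rescaling by $\gamma$, we obtain a real function
$$
\tilde c(d)=\sum_{j=1}^rw_je^{-\beta_jd},\qquad r=O(L^2),\quad\operatorname{Re}\beta_j>0,\quad\sum_j|w_j|\le C,
$$
with $|\tilde c(d)-K(d/\gamma)|\le\tau$ for all $d\ge0$.

Each value $s\hat g(s)$ needed for the weights is an integral along $\arg d=-3\vartheta/4$. It is computed by (T) in the variable $\log|d|$, on a strip of half-width $\vartheta/8$. All weights together cost $O(L^4)$ operations.

*Step 3: a nearby operator.* The points $x,x'$ cut $[0,1]$ into at most three intervals. Bisect each repeatedly, for $q=\lceil2\log_2(1/\tau)\rceil$ levels. Let $\tilde T$ have kernel $\tilde c(|s-s'|)$ when $s$ and $s'$ lie in different finest intervals, and kernel zero otherwise.

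The operator $\tilde T$ is real symmetric, has finite rank and trace zero, and satisfies
$$\|\tilde T-T\|_{HS}\le\tau+2^{-q/2}\le2\tau .$$
As $\mu\tau\le1/4$, its compression $\tilde T_I$ to any interval $I$ satisfies $1+\mu\tilde T_I\succeq1/2$.

By the resolvent identity, replacing $T,c_x,c_{x'}$ by $\tilde T,\tilde c_x,\tilde c_{x'}$ changes $B(\mu)$ by $O((1+\mu)^2\tau)$. Along the segment $T_a=T+a(\tilde T-T)$, the derivative of $\log\det_2(1+\mu T_a)$ is
$$\mu\operatorname{tr}\big[\{(1+\mu T_a)^{-1}-1\}(\tilde T-T)\big]=O(\mu^2\tau).$$
Since $\operatorname{tr}\tilde T=0$, it follows that $\ell(\mu)=-\log\det(1+\mu\tilde T)+O(\mu^2\tau)$.

*Step 4: exact recursion for $\tilde T$.* For $I=[a,b]$, let $\Phi_I:\mathbb C^{2r}\to L_2(I)$ have columns $e^{-\beta_j(s-a)}$ and $e^{-\beta_j(b-s)}$. Using the bilinear transpose, define
$$\Gamma_I=\Phi_I^T(1+\mu\tilde T_I)^{-1}\Phi_I .$$
On a finest interval $\tilde T_I=0$, so $\Gamma_I$ consists of elementary integrals.

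Let $I$ be the union of its two halves, or let $I=[0,1]$ be the union of the initial intervals. Call the parts $I_k$, and put $\Phi=\bigoplus\Phi_{I_k}$ and $\Gamma=\bigoplus\Gamma_{I_k}$. For $s\le b\le a'\le s'$,
$$e^{-\beta(s'-s)}=e^{-\beta(s'-a')}e^{-\beta(a'-b)}e^{-\beta(b-s)}.$$
Hence $\tilde T_I=\bigoplus\tilde T_{I_k}+\Phi\mathbf J\Phi^T$ and $\Phi_I=\Phi\mathbf S$, for explicit matrices $\mathbf J,\mathbf S$ of order $O(r)$. The identities of Woodbury and Sylvester give
$$
\Gamma':=\Phi^T(1+\mu\tilde T_I)^{-1}\Phi=(\mathbf I+\mu\Gamma\mathbf J)^{-1}\Gamma,\qquad\Gamma_I=\mathbf S^T\Gamma'\mathbf S,
$$
$$
\det(1+\mu\tilde T_I)=\det(\mathbf I+\mu\Gamma\mathbf J)\prod_k\det(1+\mu\tilde T_{I_k}).
$$
The operator determinants are positive, so $\mathbf I+\mu\Gamma\mathbf J$ is invertible.

The two halves of an interval are translates, so they have the same matrix and the same determinant. Thus $3q+1$ merges suffice, each costing $O(r^3)$. In the last merge, $\tilde c_x$ and $\tilde c_{x'}$ are explicit combinations of the columns of $\Phi$, so $\Gamma'$ yields the required inner product.

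The cost is $O(L^7)$ for each $\mu$, and $O(L^9)$ for each coordinate. ∎

To prove the theorem, apply Lemma A.2 to the $O(n^2)$ covariance entries, with $L$ replaced by a large multiple of itself. By (A.2), $\|\boldsymbol\Sigma_\lambda^{-1}\|\le C/\eta$. Entrywise errors are therefore amplified by at most $e^{O(L)}$ in $\log\varphi_\lambda(\mathbf u)$, $\hat\mu_\lambda$ and $v_\lambda$. One matrix factorization costs $O(n^3)$. ∎

### A.6. Proof of Theorem 3.4

*Step 1: prior and posterior bounds.* Let $\mathcal L=\exp\{-\sum_i(u_i-\xi(\mathbf x_i))^2/(2\eta)\}\le1$. By (A.3) with $j=1$, we have $\mathrm E[\xi(\mathbf x)^2\mid W<z]\le1$. Symmetry and Jensen's inequality, with $\mathbf u$ held fixed, give
$$
F_{\mathbf u}(z)=F(z)\frac{\mathrm E[\mathcal L\mid W<z]}{\mathrm E\mathcal L}\ge F(z)\,e^{-(n+\|\mathbf u\|^2)/(2\eta)}.
$$
The posterior variance of $\xi(\mathbf x)$ is at most one, and its squared posterior mean is at most $\|\mathbf u\|^2/\eta$.

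We can now treat the prior and posterior together. Let $F$ denote either distribution function, and let $M$ be the corresponding transform (2.3). In both cases
$$F(z_0/2)\ge e^{-H},\qquad \mathrm EW\le H .$$
By Markov's inequality, $F(z)\ge1-\varepsilon$ for $z\ge H/\varepsilon$. We may therefore assume $z_0\le z\le H/\varepsilon$.

Gaussian measures are log-concave [4], so the probability of a ball is a log-concave increasing function of its radius. Composing with the concave function $\sqrt{2z}$ shows that $\log F$ is concave.

*Step 2: preprocessing.* By (2.2) and Lemma A.2, $\log M(\lambda)$ can be computed with error $e^{-CL}$ at any $|\lambda|\le e^{O(L)}$ with $|\arg\lambda|\le3\pi/4$. After the shared $O(p_xn^2L^9)$ operations, each value costs $O(n^3+n^2L^2)$. Here (A.2) controls the errors. It also shows that the pivots in Gaussian elimination on $e^{i\psi/2}\boldsymbol\Sigma_\lambda$ have positive real parts, so their principal logarithms give the correct branch of the log-determinant.

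Cover the region $\{e^{-CL}\le|\lambda|\le e^{CL},\ |\arg\lambda|\le5\pi/8\}$ by $O(L)$ discs, with centers $\lambda_j$ in the region and radii $|\lambda_j|/12$. The discs of four times the radius lie in $|\arg\lambda|\le3\pi/4$, where (2.3) gives $|\log M(\lambda)|\le CH|\lambda|$.

Interpolate $\log M$ at $O(L)$ equally spaced points on each circle of twice the radius. By Cauchy's estimates, the interpolants approximate $\log M$ and its derivative on the small discs with error $e^{-C'L}$, for any prescribed $C'$.

This uses $O(L^2)$ values of $\log M$, which is within the stated preprocessing cost. Each later evaluation costs $O(L)$.

*Step 3: the saddle point.* Put $\Psi(\lambda)=\lambda z+\log M(\lambda)-\log\lambda$. By (2.3),
$$\lambda^{-2}\le\Psi''(\lambda)\le\lambda^{-2}+4H^2\qquad(\lambda>0).$$
We have $\Psi'(1/z)\le0$, $\Psi(1/z)\le1+\log z$, and $M(\lambda)\ge e^{-\lambda z/2-H}$. So $\Psi$ has a minimizer $\lambda_0\ge1/z$, and it satisfies $\lambda_0z/2-\log(\lambda_0z)\le1+H$. Hence
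$$1\le\lambda_0z\le20H .$$

The function $q(w)=\lambda_0e^{-\lambda_0w}F(w)/M(\lambda_0)$ is a log-concave probability density on $(0,\infty)$. Its mean is $z$, because $\Psi'(\lambda_0)=0$. Among densities on $(0,\infty)$ with mean $z$, the exponential has the largest entropy, namely $\log(ez)$. Jensen's inequality thus gives $\log q(z)\ge\int q\log q\ge-\log(ez)$, that is,
$$e^{\Psi(\lambda_0)}\le ez\,F(z).$$

Bisection on $[1/z,20H/z]$ finds, in $O(L)$ steps, a point $\lambda_1$ with $|\lambda_1\Psi'(\lambda_1)|\le1/2$. Since $\Psi''\ge\lambda^{-2}$, we have $|\lambda_1/\lambda_0-1|\le1/2$. Convexity then gives $\Psi(\lambda_1)\le\Psi(\lambda_0)+1/2$. Therefore
$$\lambda_1e^{\Psi(\lambda_1)}\le CH\,F(z).\tag{A.4}$$

*Step 4: a uniform direction of descent.* Put $s_k'=s_k/(1+\lambda_1s_k)$ and $b_k'=b_k/(1+\lambda_1s_k)$. By (2.3),
$$
\log\frac{M(\lambda_1+w)}{M(\lambda_1)}-w(\log M)'(\lambda_1)=\frac12\sum_k\Big\{\int_0^{s_k'}\frac{s\,w^2}{1+sw}\,ds+\frac{b_k'^2s_k'\,w^2}{1+s_k'w}\Big\}.
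$$
Suppose $\pi/2\le\arg w\le3\pi/4$. For $s\ge0$, the argument of $w^2/(1+sw)$ lies in $[\arg w,2\arg w]\subset[\pi/2,3\pi/2]$. So the right side has non-positive real part.

Taking $w=\lambda_1v$ and using $1+\lambda_1\Psi'(\lambda_1)\ge1/2$, we obtain
$$
\big|e^{\Psi(\lambda_1(1+v))-\Psi(\lambda_1)}\big|\le\frac{e^{\operatorname{Re}v/2}}{|1+v|},\qquad\frac\pi2\le\arg v\le\frac{3\pi}4.\tag{A.5}
$$
By (A.5) and Jordan's lemma, the inversion contour $\operatorname{Re}\lambda=\lambda_1$ can be bent to give
$$
F(z)=\frac{\lambda_1e^{\Psi(\lambda_1)}}{\pi}\operatorname{Im}\int_0^{\infty e^{5\pi i/8}}e^{\Psi(\lambda_1(1+v))-\Psi(\lambda_1)}\,dv .
$$
By (A.5), rule (T) applies in the variable $\log|v|$ on a strip of half-width $\pi/16$, with absolute constants. By (A.4), an absolute error $\varepsilon/(CH)$ in the integral gives a relative error $\varepsilon$ in $F(z)$.

The $O(L^2)$ nodes lie in the region of Step 2 and cost $O(L)$ each. Together with (2.4), this proves (a).

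*Step 5: general $f$.* By hypothesis we may replace $f$ by $\min\{f,f(z_0)\}$, so that $m_f$ is carried by $(z_0,\infty]$. Concavity of $\log F$ gives, for $z\ge z_0$,
$$(\log F)'(z)\le\frac{\log F(z)-\log F(z/2)}{z/2}\le\frac{2H}z .$$
Let $z_j=z_0\{1+\varepsilon/(2H)\}^j$, and let $J=O(HL/\varepsilon)$ be the first index with $z_J\ge H/\varepsilon$. Then $F(z_{j+1})\le e^\varepsilon F(z_j)$ and $F(z_J)\ge1-\varepsilon$. Hence
$$
\int F\,dm_f=e^{O(\varepsilon)}\Big[\sum_{j<J}F(z_j)\{f(z_j)-f(z_{j+1})\}+f(z_J)\Big].
$$
All terms are non-negative, so the relative accuracy in (a) carries over to the sum. Substituting the prior and posterior sums into (2.4) proves (b). ∎
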